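# Writing representations over minimal number fields in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Las Vegas algorithm that constructs all irreducible rational representations of a finite group from its multiplication table in expected polynomial time. Consequently every irreducible complex representation can be written over a number field of the least possible degree, and the Wedderburn decomposition of ℚG can be made explicit, in expected polynomial time. The algorithm uses no factoring oracle, and its analysis uses no unproved hypothesis.

## 1. Introduction

Glasby and Howlett [GH] showed how to write an absolutely irreducible representation over a finite field over its minimal field. They used this to construct the absolutely irreducible modular representations of a soluble group over their minimal fields. Their method reduces descent to a norm equation, which over a finite field is always soluble. In characteristic zero the Schur index is an obstruction. Even when it is 1, the norm equation lives in a number field of unbounded degree.

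The best previous results in characteristic zero are as follows.

- Babai and Rónyai [BR] construct the irreducible complex representations from the multiplication table in polynomial time. Their fields of definition need not have minimal degree, and the method does not produce the irreducible rational representations. Eberly [Eb] decomposes algebras over ℝ and ℂ.
- Ivanyos, Rónyai and Schicho [IRS] split an algebra isomorphic to $M_d(K)$ in polynomial time with factoring oracles, provided that $d$ and $K$ are fixed.
- Kutas and Montessinos [KM] allow $d$ and $K$ to vary, using a quantum computer and the generalized Riemann hypothesis (GRH).
- There are practical methods without polynomial bounds [PS, Fi], and constructions for special families, such as nilpotent groups [JOR] and $\mathrm{GL}_2(q)$ [CP].

To our knowledge, no classical polynomial-time algorithm for the irreducible rational representations was known, even under GRH and even when all Schur indices are 1.

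**Theorem 1.** *There is a Las Vegas algorithm that, given the multiplication table of a finite group $G$, constructs all irreducible representations of $G$ over ℚ in expected time $|G|^{O(1)}$. More generally, given a subfield $k\subseteq\mathbb Q(\zeta_N)$, it constructs all irreducible representations over $k$ in expected time $(N|G|)^{O(1)}$.*

Time means bit operations, and the output is always correct.

**Corollary 2.** *The following can be done in expected polynomial time, with $N$ written in unary.*

1. *For each irreducible complex character $\chi$ of $G$, construct a representation affording $\chi$ over a field whose degree over $\mathbb Q(\chi)$ is the Schur index of $\chi$. This is the least possible degree.*
2. *Construct division algebras $D_i$ and an isomorphism $\mathbb QG\cong\prod M_{n_i}(D_i)$.*
3. *Decompose a given $kG$-module into simple submodules.*
4. *Given a number field $E\supseteq k$ and $\rho:G\to\mathrm{GL}_d(E)$, find $A\in \mathrm{GL}_d(E)$ with $A^{-1}\rho(G)A\subseteq\mathrm{GL}_d(k)$, or decide that none exists.*

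Part 4 is the problem of [GH] in characteristic zero, for abelian target fields. Our exponents are large, and we make no claim of practicality.

**Outline.** Induction theory reduces Theorem 1 to crossed products over cyclotomic fields (§7). If such an algebra is split, it can be split using elements whose absolute values are known in advance. These are accessible through Stickelberger's theorem, without computing units or class numbers (§4).

If the index is $m>1$, we construct a second cocycle with the same local invariants, together with a module of rank $m$ for it (§6). We arrange that §4 applies to the quotient of the two cocycles. The construction requires finding primes in an auxiliary non-abelian field (§5). Choosing that field at random lets the large sieve replace GRH.

**Borrowed ideas.** Solving norm and coboundary equations in $S$-units is the method of [Si, Fi]. Saturation by power residue characters is used in [BLP, BFHP]. We obtain powers of Gauss sums from the Gentry–Szydlo algorithm in the form of [LS]; recovering Jacobi sums by lattice methods is a known idea. Section 5 adapts the random walk on the Arakelov ray class group, which [BPW] analyses under the extended Riemann hypothesis. The large sieve argument in §6.4 follows Linnik's treatment of least non-residues.

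## 2. Conventions and tools

Number fields are subfields of ℂ, given by primitive elements. A bar denotes complex conjugation, and $L^+$ is the real subfield of an abelian field $L$.

We freely use the standard polynomial-time and Las Vegas algorithms for the following tasks (see [Le]): linear algebra over ℚ and ℤ, LLL reduction, primality testing, factoring polynomials over number fields and finite fields, ideal arithmetic, and local computation and approximation at *given* primes. We also use three further tools.

**(T1)** A basis for the multiplicative relations among given nonzero elements of a number field can be found in polynomial time [Ge].

**(T2)** Suppose we are given a fractional ideal $\mathfrak a$ of $\mathbb Z[\zeta_n]$ and a totally positive $w$ with $\mathfrak a\bar{\mathfrak a}=(w)$. In polynomial time one can find $\gamma$ with $(\gamma)=\mathfrak a$ and $\gamma\bar\gamma=w$, if it exists [LS, Theorem 1.3].

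**(T3)** An element of $\mathbb Q(\zeta_n)$ of absolute logarithmic height at most $H$ has bit length $(n+H)^{O(1)}$. Hence a product of given elements with binary exponents can be evaluated in polynomial time if its height is known to be polynomially bounded. Compute it modulo a large power of a prime at which all factors are units, and use rational reconstruction.

Let $L/K$ be Galois with group $\Gamma$. For $f:\Gamma\to L^\times$, put
$$\partial f(\sigma,\tau)=f_\sigma\,\sigma(f_\tau)/f_{\sigma\tau}.$$
All 2-cocycles are normalized. A cocycle $c$ defines the central simple $K$-algebra $(L,\Gamma,c)=\bigoplus Lu_\sigma$, where $u_\sigma x=\sigma(x)u_\sigma$ and $u_\sigma u_\tau=c(\sigma,\tau)u_{\sigma\tau}$.

A *$c$-module* is a module over this algebra, and its *rank* is its dimension over $L$. The rank of the simple module is the index of the algebra. Modules of rank one correspond to solutions of $\partial f=c$, through $u_\sigma x=f_\sigma\sigma(x)$.

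**Lemma 2.1.** *Let $L_1\supseteq L$, and let $\Gamma_1\le\operatorname{Aut}L_1$ restrict onto $\Gamma$ with kernel $\Delta$. From a module of rank $m$ for the inflation of $c$ to $(L_1,\Gamma_1)$, one can compute a $c$-module of rank $m[L_1^\Delta:L]$.*

*Proof.* The $u_\delta$ with $\delta\in\Delta$ define a semilinear action of $\Delta$. By Galois descent, its fixed space has dimension $m$ over $L_1^\Delta$. This space is stable under $L$ and under all $u_\sigma$, and the action of $u_\sigma$ on it depends only on $\sigma\Delta$. ∎

Characters of Galois groups take values in ℚ/ℤ, and $K_\chi$ is the cyclic extension of $K$ cut out by $\chi$. Let $\chi$ be a character of $\Gamma$ of order $M$, and write $\chi(\sigma)=j(\sigma)/M$ with $0\le j(\sigma)<M$. For $b\in K^\times$, the cyclic cocycle $[\chi,b]$ has value $b$ when $j(\sigma)+j(\tau)\ge M$, and value 1 otherwise.

Choose $\gamma$ with $j(\gamma)=1$. If $x$ is fixed by $\ker\chi$ and $\prod_{j<M}\gamma^j(x)=b$, then
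$$[\chi,b]=\partial f,\qquad f_\sigma=\prod_{0\le j<j(\sigma)}\gamma^j(x).\tag{2.1}$$
Here $x$ may lie in any extension of $L$ to which the action of $\Gamma$ extends.

## 3. Random primes

Let $\Lambda\ge2$. Call a number field *$\Lambda$-regular* if it satisfies two conditions:

- it is reached from ℚ by a tower of normal extensions;
- its degree, the logarithm of its absolute discriminant, and the absolute discriminants of its quadratic subfields are all at most $\Lambda$.

We consider primitive unitary Hecke characters $\xi$ whose archimedean components are $|\cdot|^{i\tau_v}$, possibly times a sign at real places. Let the field have degree $d$ and discriminant $D$. Let $\mathfrak f$ be the conductor, and suppose $|\tau_v|\le T$. For $1<s\le2$,
$$-\operatorname{Re}\frac{L'}{L}(s,\xi)\le\frac{\delta}{s-1}+O\big(\log(|D|N\mathfrak f)+d\log(T+2)\big),\tag{3.1}$$
where $\delta=1$ if $\xi=1$, and $\delta=0$ if $L(s,\xi)$ is entire. This is the usual consequence of the Hadamard factorization [IK, Theorem 5.6]: each zero $\rho$ contributes $-\operatorname{Re}(s-\rho)^{-1}\le0$.

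**Lemma 3.1.** *There is an absolute constant $C$ such that the following hold for every $\Lambda$-regular field $\Omega$.*

1. *If $\log X\ge\Lambda^C$, then $\Omega$ has at least $X/(3\log X)$ primes of degree one with norm in $(X,2X]$.*
2. *Let $\xi$ be as above, with entire $L$-function, and unramified at the finite primes not dividing the integer $Q$. Suppose that $\log Q$, $\log N\mathfrak f$ and $\log T$ are at most $\Lambda$. Then*
$$\sum_{\mathfrak P}\frac{1-\operatorname{Re}\xi(\mathfrak P)}{N\mathfrak P}\ge\Lambda^{-C},$$
*where the sum is over primes $\mathfrak P\nmid Q$ of degree one with $\log N\mathfrak P\le\Lambda^C$.*

*Proof.* (1) By [LO], for $\log X\ge10d(\log|D|)^2$,
$$|\pi_\Omega(X)-\operatorname{Li}X|\le\operatorname{Li}(X^\beta)+O\big(Xe^{-c\sqrt{(\log X)/d}}\big),$$
where $\beta$ is the possible exceptional zero of $\zeta_\Omega$. For a field with a normal tower, a real zero $\beta\ge1-1/(16\log|D|)$ is a zero of the zeta function of a quadratic subfield [St, Lemma 10]. The classical effective bound for quadratic fields therefore gives $1-\beta\gg1/\Lambda$. There are $O(d\sqrt X)$ primes of higher degree and norm at most $2X$. This proves (1), with some constant $C_1$.

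(2) Put $u=\Lambda^{C_2}$, with $C_2$ sufficiently large, and $s=1+1/u$. Give each prime $\mathfrak P$ of degree one the weight $(\log N\mathfrak P)N\mathfrak P^{-s}$. By (1), each dyadic interval with $\Lambda^{C_1}\le\log X\le u$ has weight $\gg1$. So the total weight is $\gg u$.

By (3.1), the weighted sum of $\operatorname{Re}\xi(\mathfrak P)$ is at most $O(\Lambda^2)$, since higher powers and primes of higher degree contribute $O(\Lambda)$. The primes dividing $Q$ have weight $O(\Lambda^2)$. Those with $\log N\mathfrak P>u^2$ have weight $O(du^3e^{-u})=O(1)$.

Hence the weighted sum of $1-\operatorname{Re}\xi(\mathfrak P)$ over the remaining primes is at least 1. Each remaining weight is at most $u^2/N\mathfrak P$. ∎

Let $F=\mathbb Q(\theta)$ have degree $d$, with $\theta$ integral, and let $Q$ be a multiple of $\operatorname{disc}\theta$. We *sample a prime* as follows. Choose positive integers $j\le J$, $\ell\le2^j$ and $i\le d$ uniformly. If $\ell$ is a prime not dividing $Q$ and there is an $i$th prime of degree one above it, return that prime. Otherwise return the unit ideal.

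Each prime $\mathfrak P\nmid Q$ of degree one and norm at most $2^J$ is returned with probability at least $1/(2Jd\,N\mathfrak P)$. We always take $J$ polynomially large and sufficient for Lemma 3.1(2).

**Lemma 3.2.** *Let $L=\mathbb Q(\zeta_n)$.*

1. *With probability at least $1/2$, a suitable number $n^{O(1)}$ of sampled primes generates the class group of $L$.*
2. *Given a prime $p\mid n$ and $\beta_1,\dots,\beta_s\in L^\times$, one can compute in expected polynomial time a basis of $\{e\in\mathbb F_p^s:\prod\beta_i^{e_i}\in L^{\times p}\}$, and the corresponding $p$th roots.*

*Proof.* The field $L$ is $n^{O(1)}$-regular.

(1) A proper subgroup of the class group lies in the kernel of a nontrivial character. By Lemma 3.1(2), a sample escapes it with probability $n^{-O(1)}$. The logarithm of the class number is $n^{O(1)}$.

(2) Choose $Q$ so that all $\beta_i$ are units outside $Q$. Suppose $\beta=\prod\beta_i^{e_i}$, with $0\le e_i<p$, is not a $p$th power. Apply Lemma 3.1(2) to its power residue character. A sampled prime detects $\beta$ with inverse-polynomial probability. So, with high probability, the residue symbols at polynomially many sampled primes cut out exactly the required subspace. Verify this by extracting roots for a basis, and repeat if necessary. ∎

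## 4. Coboundary equations in cyclotomic fields

**Proposition 4.1.** *Let $4\mid n$, $L=\mathbb Q(\zeta_n)$ and $\Gamma\le\operatorname{Gal}(L/\mathbb Q)$, where every prime dividing $|\Gamma|$ divides $n$. Suppose we are given:*

- *a cocycle $c\in Z^2(\Gamma,L^\times)$;*
- *totally positive elements $w_\sigma\in L^+$ with $c\bar c=\partial w$;*
- *an integer $B$ and a list $\Sigma$ of rational primes outside which all values of $c$ and $w$ are units.*

*Assume that complex conjugation lies in the decomposition group of no prime $\ell\in\Sigma$ with $\ell>B$.*

*If $c$ is a coboundary, one can find $f$ with $\partial f=c$ in expected time polynomial in $n$, $B$ and the input length. The algorithm never returns a wrong answer.*

*Proof.* Put $K=L^\Gamma$. Enlarge $B$ so that $B\ge n$ and each class in $(\mathbb Z/n)^\times$ contains a prime at most $B$. By Linnik's theorem, $B$ remains polynomially bounded. Let $2^a$ be the least power of two with $2^a\ge nB$, and put
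$$n'=2^an,\qquad L'=\mathbb Q(\zeta_{n'}),\qquad\Gamma'=\operatorname{Gal}(L'/K).$$

At each prime $q\le B$, the local degree of $\mathbb Q(\zeta_{2^{a+2}})^+$ is at least $2^a/B>[L^+:\mathbb Q]$. The extension $L'^+/L^+$ is Galois of 2-power degree. Hence
$$L'^+/L^+\text{ has even local degree above every prime }q\le B.\tag{4.1}$$

Let $S$ consist of $\Sigma$, the primes at most $B$, and the rational primes below a sample from Lemma 3.2(1) for $L'$. The last are $\equiv1\bmod n'$. Assume that the sample generates the class group of $L'$. If the algorithm fails, we sample again.

**Step 1: the primes above $S$ generate the narrow class group of every subfield $K_0\subseteq L$.**

Let $H/K_0$ be abelian, unramified at all finite places, and split above $S$. Then $HL'=L'$, by the choice of $S$. As $L'/L$ is totally ramified above 2, it follows that $H\subseteq L$. Every element of $\operatorname{Gal}(L/K_0)$ is the Frobenius of a prime in $S$, and so fixes $H$. Thus $H=K_0$.

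**Step 2: over $(L',\Gamma')$ there is a solution of $\partial f'=c$ in $S$-units with $f'\bar f'=w$.**

Take any solution $f$ over $L$. Outside $S$, its divisor is a 1-cocycle in a permutation lattice, and hence the coboundary of a divisor. That divisor is principal outside $S$, by Step 1. So we may assume that all $f_\sigma$ are $S$-units.

The elements $a_\sigma=f_\sigma\bar f_\sigma/w_\sigma$ form a totally positive 1-cocycle. The sum $v=\sum_\sigma a_\sigma$ is totally positive and satisfies $a_\sigma=v/\sigma(v)$. Outside $S$, the divisor of $v$ is $\Gamma$-invariant, so it comes from $K^+$. By Step 1, multiplying $v$ by a suitable totally positive element of $K^+$ makes it an $S$-unit.

We claim that $v$ is everywhere a local norm for $L'=L'^+(i)$ over $L'^+$.

- At real places, $v$ is positive.
- Outside $S$, it is a unit and the extension is unramified.
- Above the primes of $S$ exceeding $B$, the extension splits.
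- Above the primes $q\le B$, the quaternion algebra $(-1,v)$ over $L^+$ is split by $L'^+$, by (4.1).

By Hasse's norm theorem, $v=y\bar y$ with $y\in L'$. Outside $S$ we have $(y)=\mathfrak b/\bar{\mathfrak b}$ for some ideal $\mathfrak b$, and $\mathfrak b=(y_1)$ for some $y_1\in L'$. Replacing $y$ by $y\bar y_1/y_1$ makes $y$ an $S$-unit. Now take $f'_\sigma=f_\sigma\,\sigma(y)/y$.

**Step 3: a computable group containing a power of each $f'_\sigma$.**

Let $\sigma_b$ denote the automorphism $\zeta\mapsto\zeta^b$. For $1\le j<n'$, put
$$\Theta_j=\sum_{b\in(\mathbb Z/n')^\times}(jb\bmod n')\,\sigma_b^{-1}.$$
For every fractional ideal $\mathfrak a$ of $L'$, the ideal $\mathfrak a^{\Theta_j}$ has a generator $\gamma$ with $\gamma\bar\gamma=(N\mathfrak a)^{n'}$. For a prime not dividing $n'$, this is Stickelberger's factorization of the $n'$th power of a Gauss sum [Wa, Chapter 6]. For $\mathfrak a=(x)$, take $\gamma=x^{\Theta_j}$. Ideals of these two kinds generate all fractional ideals.

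Using (T2), compute such a generator for each $j$ and each prime above $S$. Let $U_0$ be generated by these elements, the roots of unity in $L'$, the values of $c$ and $w$, and all their Galois conjugates.

An odd Dirichlet character of conductor $d\mid n'$ does not vanish on $\Theta_{n'/d}$, because its value is a nonzero multiple of a nonzero generalized Bernoulli number. So the elements $(1-\sigma_{-1})\Theta_j$ generate the ideal $(1-\sigma_{-1})\mathbb Q[\operatorname{Gal}(L'/\mathbb Q)]$.

Consequently, for any $S$-unit $x$, some positive power of $x/\bar x$ has the same divisor as $\gamma/\bar\gamma$ for some $\gamma\in U_0$. Their quotient is a root of unity, by Kronecker's theorem. Since $f_\sigma'^2=w_\sigma f'_\sigma/\bar f'_\sigma$, every $f'_\sigma$ lies in
$$U_\infty=\{x\in L'^\times:x^j\in U_0\text{ for some }j\ge1\}.$$

Using (T1), choose a maximal independent subset $e_1,\dots,e_s$ of the generators of $U_0$. Let $H$ be the sum of their heights. Every element of $U_\infty$ has rational coordinates with respect to the $e_i$. Modulo $\langle e_1,\dots,e_s\rangle$, it has a *reduced* representative with coordinates in $[0,1)$, and so of height at most $H$. By (T3), $\log[U_\infty:U_0]$ is polynomially bounded.

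Let $U/U_0$ be the product of the Sylow subgroups of $U_\infty/U_0$ for the primes dividing $n$. The index $j=[U_\infty:U]$ is prime to $|\Gamma'|$, and $c^j=\partial(f'^j)$. The class of $c$ in $H^2(\Gamma',U)$ is therefore killed by both $j$ and $|\Gamma'|$. So **the equation $\partial f=c$ has a solution in $U$.**

**Step 4: computing $U$ and a small solution.**

Suppose we have generators for a group $U_1$ with $U_0\subseteq U_1\subseteq U$. Apply Lemma 3.2(2) to them for each prime $p\mid n$. If $U_1\ne U$, one of the resulting roots lies outside $U_1$, since $U_1$ contains all roots of unity of $L'$. Detect this by (T1), and adjoin the reduced representative of that root, computed by (T3). Each step at least doubles $[U_1:U_0]$, and all generators have polynomial length. So we obtain $U$ in expected polynomial time.

By (T1) we obtain a presentation of $U$ and the action of $\Gamma'$ on it. Solve $\partial f=c$ by integer linear algebra. The exponents have polynomial length, but the heights of the $f_\sigma$ may be large.

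To reduce them, work additively in $U\otimes\mathbb Q$. Summing the equation over $\tau$ gives
$$f_\sigma=\frac1{|\Gamma'|}\sum_\tau c(\sigma,\tau)-(\sigma-1)z,\qquad z=\frac1{|\Gamma'|}\sum_\tau f_\tau.$$
Choose $z_0\in\langle e_1,\dots,e_s\rangle$ so that $z-z_0$ has coordinates in $[0,1)$. Replace $f_\sigma$ by $f_\sigma\,\sigma(z_0)/z_0$. The height is a Galois-invariant norm on $U\otimes\mathbb Q$. So each new value has height at most $2H$ plus the largest height of a value of $c$.

Evaluate these values by (T3), descend to $L$ by Lemma 2.1, and verify the result. ∎

## 5. Representing a ray class by split primes

Let $F=\mathbb Q(\theta)$ have degree $d\ge2$, with $\theta$ integral, and put $\mathcal O=\mathbb Z[\theta]$. Let $k$ be an abelian field and $\Omega=Fk$. Let $Q$ be a positive multiple of $\operatorname{disc}\theta$ and of the conductor of $k$.

Let $I$ be the group of fractional ideals of $F$ prime to $Q$. We compute with these as invertible $\mathcal O$-ideals, so we never factor $Q$. Let $\mathcal O_{(Q)}$ be obtained from $\mathcal O$ by inverting the integers prime to $Q$. Let $F_1$ be the group of elements of $1+Q\mathcal O_{(Q)}$ that are positive at all real places.

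Call a prime in $I$ *good* if it has degree one and its norm splits completely in $k$. Put
$$\kappa=\operatorname{Res}_{s=1}\zeta_F(s)\prod_{\mathfrak P\mid Q}(1-N\mathfrak P^{-1}).$$
This is the density of the integral ideals in $I$.

**Proposition 5.1.** *Let $\mathfrak a\in I$ be integral, with trivial Artin symbol in $\Omega/F$. Suppose that $\Omega$ is $\Lambda$-regular, and that $\Lambda$ bounds the input length and the conductor of $k$.*

*There is a randomized algorithm, running in time $\Lambda^{O(1)}$, that either reports failure or returns $y\in F_1$ and a factorization of the fractional ideal $(y)\mathfrak a$ into good primes. It succeeds with probability at least $\kappa^{-1}\Lambda^{-O(1)}$.*

*Proof.* Call a quantity *moderate* if it is at most $\exp(\Lambda^{O(1)})$. Let $r$ be the unit rank of $F$. Define $h(y)\in\mathbb R^r$ to have coordinates $\log|y|_v-\frac1d\log|Ny|$, where $v$ runs over all infinite places but one, and $|\cdot|_v$ is the ordinary absolute value. The group
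$$\mathcal G=(I\times\mathbb R^r)\big/\{((y),h(y)):y\in F_1\}$$
is compact. Give it Haar measure of mass one, and map ideals to it by $\mathfrak c\mapsto(\mathfrak c,0)$.

**The characters of $\mathcal G$.** A character $\xi$ restricts to $u\mapsto e^{i\tau\cdot u}$ on $\mathbb R^r$. On $I$ it is a Hecke character of the kind considered in §3. Its conductor divides $Q^2$, because $Q\mathcal O_F\subseteq\mathcal O$.

The number of $\xi$ with $\tau$ in any given unit cube is moderate. Indeed, the class number, the regulator and $2^dQ^{2d}$ are moderate, so $\mathcal G$ has moderately many components. Minkowski's second theorem and the standard lower bound for heights of non-torsion units show that the lattice $h(F_1\cap\mathcal O_F^\times)$ has $r$ independent vectors of moderate length. The possible $\tau$ lie in $2\pi$ times the dual lattice, and so are separated by the reciprocal of a moderate quantity.

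**A test function.** Let $\varphi_1$ be the even trapezoidal function supported on $[-1,1]$ and equal to 1 on $[-1+1/d,\,1-1/d]$. Put $\varphi(u)=\prod\varphi_1(u_v)$, and define a continuous function on $\mathcal G$ by
$$\Phi(\mathfrak c,u)=\sum_{y\in F_1,\ (y)=\mathfrak c}\varphi(h(y)-u).$$
Let $\Phi_0>0$ be its mean. Unfolding gives $\hat\Phi(\xi)=\Phi_0\,\hat\varphi(\tau)/\hat\varphi(0)$.

We have $|\hat\varphi_1(t)|\le\min(2,4d/t^2)$. By the count above, $\sum_\xi|\hat\Phi(\xi)|/\Phi_0$ is moderate. For a suitable moderate $T$, the terms with $\|\tau\|>T$ contribute at most $1/4$ to this sum.

**The random walk.** A step is the unit ideal with probability $1/2$. Otherwise it is a sampled prime, replaced by the unit ideal if it is not good. Let $\mathfrak b$ be $\mathfrak a$ times $\nu$ independent steps. Let $\mu(\xi)$ be the expected value of $\xi$ on one step. For any good prime $\mathfrak P$,
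$$\mathbb E\,\Phi(\mathfrak P\mathfrak b^{-1})=\sum_\xi\hat\Phi(\xi)\,\xi(\mathfrak P\mathfrak a^{-1})\,\overline{\mu(\xi)}^{\,\nu}.$$

If $\xi\circ N_{\Omega/F}$ is trivial, then $\xi$ comes from $\operatorname{Gal}(\Omega/F)$ by class field theory. Its term equals $\Phi_0$.

Otherwise $\xi\circ N_{\Omega/F}$ has entire $L$-function. It cannot be $N^{it}$ with $t\ne0$, since it is trivial on all positive integers $\equiv1\bmod Q$. The primes of degree one of $\Omega$ outside $Q$ lie over good primes, with $[\Omega:F]$ over each. So Lemma 3.1(2), with a power of $\Lambda$ in place of $\Lambda$, gives $\operatorname{Re}\mu(\xi)\le1-\Lambda^{-O(1)}$ when $\|\tau\|\le T$. A step is trivial with probability at least $1/2$, so $|\mu(\xi)|^2\le\operatorname{Re}\mu(\xi)$.

For a suitable $\nu=\Lambda^{O(1)}$, we conclude that
$$\mathbb E\,\Phi(\mathfrak P\mathfrak b^{-1})\ge\Phi_0/2\quad\text{for every good }\mathfrak P.\tag{5.1}$$

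**The last prime.** Take $X>Q$ with $\log X$ a sufficiently large power of $\Lambda$. Let $\mathcal D\subset F\otimes\mathbb R$ be defined by positivity at the real places and by
$$X/2\le|Ny|\,N\mathfrak b\le3X,\qquad\|h(y)\|_\infty\le1+1/d.$$
Use as coordinates $|Ny|$, $h(y)$ and the arguments at the complex places. In these coordinates Lebesgue measure is a constant times product measure, so we can sample $\mathcal D$ uniformly.

Round the sample to a point $y$ of the coset $1+Q\mathfrak b^{-1}$, using an LLL-reduced basis. Succeed if $y\in F_1$ and $(y)\mathfrak b$ is a good prime. This is tested from the norm, and it gives the required factorization.

Let $\Delta$ be the covolume of $Q\mathfrak b^{-1}$. Multiplying a shortest vector by $1,\theta,\dots,\theta^{d-1}$ shows that all successive minima are at most a moderate multiple of $(N\mathfrak b)^{-1/d}$. The same therefore holds for the diameter of a rounding cell.

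Consider a point $y\in F_1$ of the coset with $X<|Ny|N\mathfrak b\le2X$ and $\|h(y)\|_\infty\le1$. All its absolute values are at least $e^{-d}(X/N\mathfrak b)^{1/d}$. By the choice of $X$, its whole cell lies in $\mathcal D$. So it is chosen with probability $\Delta/\operatorname{vol}\mathcal D$, and working to polynomial precision loses at most a constant factor. Given $\mathfrak b$, the probability of success is thus
$$\gg\frac{\Delta}{\operatorname{vol}\mathcal D}\sum_{\substack{\mathfrak P\text{ good}\\X<N\mathfrak P\le2X}}\Phi(\mathfrak P\mathfrak b^{-1}).\tag{5.2}$$

Let $\mathcal I(X)$ be the integral of $\varphi(h(y))$ over all $y$ that are positive at the real places and satisfy $X<|Ny|N\mathfrak b\le2X$. Since $r<d$, we have $\mathcal I(X)\gg\operatorname{vol}\mathcal D$. Also $\mathcal I(X)/\Delta$ is proportional to $X$ and independent of $\mathfrak b$.

As $X\to\infty$, counting lattice points gives
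$$\sum_{\substack{\mathfrak c\in I\text{ integral}\\X<N\mathfrak c\le2X}}\Phi(\mathfrak c\,g^{-1})\sim\mathcal I(X)/\Delta,$$
uniformly for $g\in\mathcal G$. Averaging over $g$ shows that $\mathcal I(X)/\Delta=\kappa X\Phi_0$. This holds for every $X$, since both sides are proportional to $X$.

Hence $\Delta/\operatorname{vol}\mathcal D\gg1/(\kappa X\Phi_0)$. By (5.1), (5.2) and Lemma 3.1(1), the probability of success is $\gg1/(\kappa[\Omega:F]\log X)$. ∎

## 6. Simple modules of cyclotomic algebras

**Theorem 6.1.** *Let $p$ be prime, $28p\mid n$ and $L=\mathbb Q(\zeta_n)$. Let $\Gamma\le\operatorname{Gal}(L/\mathbb Q)$ be a $p$-group, and let $c$ be a cocycle with values in $\langle\zeta_n\rangle$. A simple $c$-module can be constructed in expected time $n^{O(1)}$.*

Put $K=L^\Gamma$. If $p$ is odd, then $K\supseteq\mathbb Q(i,\zeta_p)$. If $p=2$, then $K\supseteq\mathbb Q(\zeta_7)^+$. In both cases $[K:\mathbb Q]\ge3$. We speak of the *real case* or the *imaginary case*, according to $K$.

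### 6.1. Guessing the invariants

The local invariants $\alpha_v$ of $(L,\Gamma,c)$ have $p$-power order dividing $n$. They vanish outside $n\infty$ and sum to zero. They also satisfy:

- **(a)** $b\,\alpha_{\sigma_bv}=\alpha_v$ for all $b\in(\mathbb Z/n)^\times$.
- **(b)** In the imaginary case, $\alpha_v=0$ whenever $v=\bar v$.

For (a), note that $\sigma_b$ induces a ring isomorphism $(L,\Gamma,c)\to(L,\Gamma,c^b)$. For (b), the map $xu_\sigma\mapsto u_\sigma^{-1}\bar x$ is an involution of the second kind. A central simple algebra over a local field with such an involution is split [Sc, Chapter 10].

Call any family of local Brauer classes with all these properties a *candidate*. Let $m$ be the least common multiple of their orders. Applying (a) with $\sigma_b\in\Gamma$ shows that $\zeta_m\in K$. Applying it to a Frobenius element shows that $(q-1)\alpha_v=0$ when $v\mid q$ and $q\ne p$. By (a), one invariant above each place of ℚ determines the others. So there are at most
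$$2n\prod_{q\mid n}(q-1)\le2n^2$$
candidates, and we can list them.

We run the following procedure for all candidates in parallel, and stop when one run finishes. A run can finish only for the true candidate. In that case $m$ is the index, by the Albert–Brauer–Hasse–Noether theorem. It therefore suffices to bound the time for the true candidate.

If $m=1$, apply Proposition 4.1 with $w=1$. Assume from now on that $m>1$. In the real case this forces $p=m=2$.

In the real case, let $\mathcal T$ be the set of finite places with $\alpha_v\ne0$. In the imaginary case, let $\mathcal T$ contain one place from each conjugate pair with $\alpha_v\neq0$.

### 6.2. An abelian character

Let $p^a$ be the least power of $p$ with $p^a\ge n^4$. Let $\lambda$ cut out the layer of degree $p^a$ in the cyclotomic $\mathbb Z_p$-extension of ℚ.

Let $v\in\mathcal T$ lie over $q$. Then $q=p$ or $q\equiv1\bmod p$, so $\lambda$ has order at least $p^a/n$ over $\mathbb Q_q$. Its order over $K_v$ is therefore at least $p^a/n^2\ge pm$. The same lower bound holds over $K$.

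In the imaginary case put $\chi=\lambda$. In the real case put $\chi=\lambda+\chi_{-4}$, where $\chi_{-4}$ cuts out $\mathbb Q(i)$. Regard $\chi$ as a character over $K$, of order $M\ge pm$. Its local orders on $\mathcal T$ are at least $pm$, and $K_\chi$ is an imaginary abelian field.

Let $\tilde n$ be the least common multiple of $n$ and the conductor of $\lambda$. Put $\tilde L=\mathbb Q(\zeta_{\tilde n})$ and $\tilde\Gamma=\operatorname{Gal}(\tilde L/K)$, which is a $p$-group. Fix $\gamma\in\tilde\Gamma$ with $\chi(\gamma)=1/M$.

By Linnik's theorem, we can find the following auxiliary primes of size $n^{O(1)}$.

- In the imaginary case, choose $\sigma_g\in\tilde\Gamma$ such that $2\chi(\sigma_g)$ has order $m$. Choose a prime $r_1\equiv-g\bmod\tilde n$ and a prime $\mathfrak r\mid r_1$ of $K$. Then $\mathfrak r=\bar{\mathfrak r}$, and its Frobenius in $\tilde\Gamma$ is $\sigma_g^2$. So $\chi$ is unramified of order $m$ at $\mathfrak r$. In the real case put $r_1=1$.
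- In both cases choose a prime $r_2\equiv1\bmod\tilde n$.

Put $R=\tilde n^3r_1r_2$. By Hensel's lemma, an element congruent to 1 modulo $R$ at a prime dividing $R$ is a local $m$th power there.

### 6.3. An auxiliary field

For $t\in K^\times$, define the Kummer character $\psi$ by $\sigma(t^{1/m})=e^{2\pi i\psi(\sigma)}t^{1/m}$. Let $\psi'$ be the Kummer character of $1/\bar t$. If $\iota$ is complex conjugation, then $\psi'(\sigma)=\psi(\iota\sigma\iota)$ and $\chi(\iota\sigma\iota)=\chi(\sigma)$. In the real case $\psi'=\psi$.

We require an integral $t$ with the following properties.

- **(t1)** For $v\in\mathcal T$, the element $t$ is not a $p$th power in the completion of $K_\chi$ above $v$. In the imaginary case, also $t\bar t\in K_v^{\times m}$.
- **(t2)** In the imaginary case, $t$ is a unit at $\mathfrak r$ and $\psi=\chi$ locally at $\mathfrak r$. In the real case, $t$ is totally negative.
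- **(t3)** The valuation of $t$ is 1 at one prime above $r_2$ and 0 at the others.

These conditions are easy to meet. The completion in (t1) is cyclic over $K_v$, so it kills a subgroup of order at most $p$ in $K_v^\times/K_v^{\times p}$. A random uniformizer avoids that subgroup with probability at least $1/2$. The second part of (t1) is a condition at $\bar v$. At $\mathfrak r$ we prescribe a power residue symbol. Approximation now gives a solution $t_0$ of length $n^{O(1)}$.

If $m=2$, take $t=t_0$. If $m>2$, then $i\in K$, and we randomize as follows. Choose $T$ with $\log T$ a sufficiently large fixed power of $n$. Let $\mathcal A$ be the set of Gaussian integers $\pi\equiv1\bmod R$ of prime norm at most $T$. Lemma 3.1(1), applied to the ray class field of $\mathbb Q(i)$ modulo $R$, gives $|\mathcal A|\ge T/n^{O(1)}$. Choose $\pi\in\mathcal A$ uniformly by rejection sampling, and put $t=t_0\pi$. Conditions (t1)–(t3) still hold.

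Define
$$F=K_{\chi-\psi}K_{\chi-\psi'},\qquad\Omega=FK_\chi=K_\chi(t^{1/m},\bar t^{1/m}),\qquad K'=K_{m\chi}.$$
The field $F$ is stable under complex conjugation. Put $e=1$ in the real case and $e=2$ in the imaginary case. Ramification above $r_2$ shows that $[\Omega:K_\chi]=m^e$. Hence $[\Omega:F]=m$ and $[F:K']=m^e$.

**The field $\Omega$ is $n^{O(1)}$-regular.** Only the condition on quadratic subfields needs proof, and we show that they all lie in $K_\chi$. Otherwise $p=2$, and one of $\sqrt t$, $\sqrt{\bar t}$, $\sqrt{t\bar t}$ generates a quadratic extension of $K_\chi$ that is Galois over ℚ. By (t3), that extension ramifies above exactly one or two of the $[K:\mathbb Q]\ge3$ primes of $K$ over $r_2$. This is impossible for a Galois extension of ℚ.

**The character $\chi$ has order exactly $m$ over $F_V$, for every place $V$ above $\mathcal T$ or above $\mathfrak r$.** At $v\in\mathcal T$ we have $\psi'_v=\psi_v$. By (t1), the pair $(\chi_v,\psi_v)$ maps onto $\operatorname{im}\chi_v\times\frac1m\mathbb Z/\mathbb Z$. So $\chi_v$ maps $\ker(\chi_v-\psi_v)$ onto $\frac1m\mathbb Z/\mathbb Z$. At $\mathfrak r$ the characters $\chi$, $\psi$ and $\psi'$ agree, so $\mathfrak r$ splits completely in $F$.

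Write $F=\mathbb Q(\theta)$, with $\theta$ integral, and let $d=[F:\mathbb Q]$. Let $z$ be a sufficiently large fixed power of $n$, chosen after $T$. Put
$$Q=R\,\big|\operatorname{disc}(\theta)\,N_{K/\mathbb Q}(t)\big|\prod_{\ell\le z\text{ prime}}\ell.$$
We use the notation of §5 with $k=K_\chi$.

### 6.4. Bounding the residue

**Lemma 6.2.** *With probability at least $1/2$, we have $\kappa\le n^{O(1)}$.*

*Proof.* Let $\Lambda_0=n^{O(1)}$ bound $d$ and $\log|\operatorname{disc}F|$ for all choices of $t$. Put $Y=\exp(\Lambda_0^2)$.

By (3.1), the logarithmic derivative of $(s-1)\zeta_F(s)$ is at least $-O(\Lambda_0)$ on $(1,2]$. Compare its values at $s=1$ and $s=1+1/\Lambda_0$. Since each factor $1-N\mathfrak P^{-s}$ increases with $s$, we obtain
$$\kappa\ll\prod_{\mathfrak P\nmid Q}\big(1-N\mathfrak P^{-1-1/\Lambda_0}\big)^{-1}\ll\exp\Big(2\sum_{z<\ell\le Y}\frac{a_\ell}{\ell}\Big).\tag{6.1}$$
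Here $a_\ell$ is the number of primes $\mathfrak P\nmid Q$ of degree one above $\ell$. Primes of norm above $Y$ contribute $O(d\Lambda_0e^{-\Lambda_0})$ to the logarithm, and primes of higher degree contribute $O(d/z)$.

We have $a_\ell=0$ unless $\ell$ splits completely in the abelian field $K'$. As $z\ge\tilde n^2$, the Brun–Titchmarsh inequality gives
$$[K':\mathbb Q]\sum_{\substack{z<\ell\le Y\\\ell\text{ split in }K'}}\frac1\ell\ll\log\log Y\ll\log n.\tag{6.2}$$
If $m=2$, then $a_\ell\le d\le4[K':\mathbb Q]$, and we are done.

Suppose $m>2$. Call a prime $\ell\equiv1\bmod4$ *exceptional* if some nontrivial primitive residue character $\omega$ of $\mathbb Z[i]$, of conductor dividing $\ell$, satisfies
$$\Big|\sum_{\pi\in\mathcal A}\omega(\pi)\Big|>|\mathcal A|/m^2.$$

Let $\ell\nmid\tilde nN(t_0)$ be non-exceptional and split completely in $K$. Let $\mathfrak p\mid\ell$ be a prime of $K$. If $\ell\nmid Q$, then $\mathfrak p$ splits completely in $F$ exactly when $\psi$, $\psi'$ and $\chi$ agree on its Frobenius. This prescribes the $m$th power residue symbols of $\pi$ at $\mathfrak p$ and at $\bar{\mathfrak p}$.

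These two symbols are independent characters of $(\mathbb Z[i]/\ell)^\times\cong\mathbb F_\ell^\times\times\mathbb F_\ell^\times$. At most two members of $\mathcal A$ divide $\ell$. By orthogonality, the prescribed values occur with probability at most $3/m^2$. Hence
$$\mathbb E\,a_\ell\le3d/m^2=3[K':\mathbb Q].\tag{6.3}$$

To count exceptional primes we use the large sieve in $\mathbb Z[i]$ [Hu]:
$$\sum_{N\mathfrak q\le Z}\ \sum_{\omega\text{ primitive mod }\mathfrak q}\Big|\sum_{Nx\le X}b_x\omega(x)\Big|^2\ll(Z^2+X)\sum|b_x|^2.$$
For $z\le W\le Y$, put $\nu=\lceil4\log W/\log T\rceil$. Apply the inequality to $\big(\sum_{\mathcal A}\omega(\pi)\big)^\nu$, with $Z=4W^2$ and $X=T^\nu$. Unique factorization gives $\sum|b_x|^2\le\nu!\,|\mathcal A|^\nu$. So the number of exceptional primes in $(W,2W]$ is
$$\ll\big(\nu m^4T/|\mathcal A|\big)^\nu\le n^{C\nu}\le n^CW^{4C\log n/\log T}\ll n^CW^{1/2}.$$
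The constant $C$ does not depend on the choice of $z$. The exceptional primes therefore contribute $O(dn^Cz^{-1/2})=O(1)$ to the sum in (6.1).

By (6.2) and (6.3), that sum has expectation $O(\log n)$. Markov's inequality finishes the proof. ∎

### 6.5. A cyclic cocycle with the given invariants

We first define target invariants $\beta_v$, whose sum is zero. In the real case put $\beta_v=\alpha_v$. In the imaginary case put
$$\beta_v=\alpha_v\quad(v\in\mathcal T),\qquad\beta_{\mathfrak r}=-\sum_{v\in\mathcal T}\alpha_v,$$
and $\beta_v=0$ elsewhere.

For each finite $v$ with $\beta_v\ne0$, choose one place $V\mid v$ of $F$. By §6.3, the homomorphism $x\mapsto\operatorname{inv}_V[\chi,x]$ maps $F_V^\times$ onto $\frac1m\mathbb Z/\mathbb Z$. It is computable from the norm to $\mathbb Q_q$ and the explicit reciprocity law for cyclotomic extensions of $\mathbb Q_q$. Random trials modulo $m$th powers therefore find a preimage of $\beta_v$.

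By approximation, choose an integral $x_0\in F$ of polynomial length such that:

- $\operatorname{inv}_V[\chi,x_0]=\beta_v$ at the chosen places;
- $x_0\equiv1\bmod R$ at the other primes dividing $R$;
- $x_0$ is a unit at the remaining primes dividing $Q$.

The last condition is met by a congruence modulo the part of $Q$ prime to $R$, so it requires no factoring.

In the real case we also prescribe signs. Both $\chi$ and $\psi$ are nontrivial at every real place, so $F$ is totally real. By (a), the real invariants $\alpha_v$ are all equal. If they are zero, put $\varepsilon=1$. Otherwise put
$$\varepsilon=\gamma(\delta)/\delta,\qquad\delta=\zeta_{2^{a+2}}+\zeta_{2^{a+2}}^{-1}.$$
Since $K_\lambda=K(\delta)$ and $K'=K(\delta^2)$, this element lies in $K'$ and has norm $-1$ to $K$. It is a unit outside 2. Choose the signs of $x_0$ so that $\varepsilon N_{F/K'}(x_0)$ is totally positive. Then $[\chi,N_{F/K}x_0]$ has invariant $\beta_v$ at every real place.

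We use the formula
$$\operatorname{inv}_v[\chi,N_{F/K}x]=\sum_{V\mid v}\operatorname{inv}_V[\chi,x].$$
It shows that the invariants of $[\chi,x_0]$ at the places of $F$ dividing $Q\infty$ sum to $\sum\beta_v=0$. By reciprocity, the part $\mathfrak a$ of $(x_0)$ prime to $Q$ has trivial Artin symbol in $\Omega/F$.

Apply Proposition 5.1 to $\mathfrak a$. On failure, repeat with fresh random choices, including that of $\pi$. By Lemma 6.2, we obtain $y\in F_1$ in expected polynomial time. Put
$$x=x_0y,\qquad b=N_{F/K}(x).$$
Multiplication by $y$ changes no invariant at a place dividing $Q\infty$. Outside $Q$, the divisor of $x$ involves only good primes, and these split in $\Omega$. Hence $\operatorname{inv}_v[\chi,b]=\beta_v$ for every $v$.

Put $x_1=x$ in the real case, and $x_1=x/\bar x$ in the imaginary case. Define the cocycle
$$c_1=[\chi,N_{F/K}x_1]\in Z^2(\tilde\Gamma,\tilde L^\times).$$
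In the imaginary case, $c_1=[\chi,b/\bar b]$ has invariants $\beta_v-\beta_{\bar v}$. These equal $\alpha_v$, because $\alpha_{\bar v}=-\alpha_v$ by (a), and $\mathfrak r=\bar{\mathfrak r}$. So in both cases $c_1$ has invariants $\alpha_v$.

### 6.6. The module

The cocycle $c/c_1$ on $\tilde\Gamma$ is a coboundary if and only if the candidate is the true one. We check the other hypotheses of Proposition 4.1.

In the imaginary case $c\bar c=c_1\bar c_1=1$, so we take $w=1$.

In the real case, $w_0=\varepsilon N_{F/K'}(x)$ is totally positive, and
$$\prod_{j<M}\gamma^j(w_0)=N_{K'/K}(w_0)^2=b^2.$$
Formula (2.1) gives a totally positive cochain with coboundary $[\chi,b^2]=c_1\bar c_1$. Let $w$ be its inverse.

Let $\Sigma$ consist of the primes dividing $R$ and the norms of the good primes returned by Proposition 5.1. The latter split completely in the imaginary field $K_\chi$. So their decomposition groups do not contain complex conjugation. Proposition 4.1, with $B=R$, now finds $f_2$ with $\partial f_2=c/c_1$.

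Finally put $\tilde J=\tilde L(t^{1/m})$, which has degree $m$ over $\tilde L$ by (t3). Extend the action of $\tilde\Gamma$ to $\tilde J$ by fixing $t^{1/m}$. The field $E=K_{\chi-\psi}$ lies in both $F$ and $\tilde J$. The character $\psi$ vanishes on this copy of $\tilde\Gamma$. Hence $\ker\chi$ fixes $E$, and $\gamma$ generates $\operatorname{Gal}(E/K)$, which has order $M$.

Apply (2.1) to $N_{F/E}(x_1)$. This gives $f_1:\tilde\Gamma\to\tilde J^\times$ with $\partial f_1=c_1$. The rule
$$u_\sigma\cdot s=f_{1,\sigma}\,f_{2,\sigma}\,\sigma(s)\qquad(s\in\tilde J)$$
makes $\tilde J$ a module of rank $m$ for $(\tilde L,\tilde\Gamma,c)$. Lemma 2.1 turns it into a $c$-module of rank $m$ over $L$. Since $m$ is the index, this module is simple. This proves Theorem 6.1. ∎

## 7. Finite groups

A group $H$ is *$p$-quasi-elementary* if it has a cyclic normal subgroup whose quotient is a $p$-group. Subgroups and quotients inherit this property. The primitive central idempotents of $\mathbb QH$ can be computed in polynomial time by decomposing its centre into fields.

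**Lemma 7.1.** *Let $H$ be $p$-quasi-elementary. Let $e$ be a primitive central idempotent of $\mathbb QH$, with simple module $W$. In expected time $(p|H|)^{O(1)}$ one can construct a module $W^j$ with $p\nmid j$.*

*Proof.* Passing to a quotient, assume that $W$ is faithful. Let $Z$ be an abelian normal subgroup with $H/Z$ a $p$-group. If $C_H(Z)\ne Z$, then $C_H(Z)/Z$ meets the centre of $H/Z$ nontrivially, and we can enlarge $Z$. So we may assume that $C_H(Z)=Z$.

Choose a primitive idempotent $\epsilon$ of $\mathbb QZ$ with $\epsilon e\ne0$. Let $H_0$ be its stabilizer in $H$. By Clifford's theorem, $W$ is induced from the simple $\mathbb QH_0$-module $\epsilon W$, whose central idempotent is $\epsilon e$. If $H_0\ne H$, recurse and induce.

If $H_0=H$, then $Z$ acts faithfully through the field $\mathbb QZ\epsilon$. So $Z$ is cyclic, say of order $n$, and
$$\mathbb QH\epsilon=(\mathbb Q(\zeta_n),\Gamma,c),\qquad\Gamma=H/Z,$$
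where $c$ takes values in $\langle\zeta_n\rangle$. This algebra is simple, so $\epsilon=e$.

Put $L_1=\mathbb Q(\zeta_{28pn})$. Let $\Gamma_1$ be the Sylow $p$-subgroup of the preimage of $\Gamma$ in $\operatorname{Gal}(L_1/\mathbb Q)$. Inflating $c$ to $\Gamma_1$ extends the centre by a degree prime to $p$, and so preserves the index. Apply Theorem 6.1 and then Lemma 2.1. The resulting module is $W^j$ with $j=[L_1^\Delta:\mathbb Q(\zeta_n)]$, which is prime to $p$. ∎

**Proof of Theorem 1.** First let $k=\mathbb Q$. For each prime $p$ dividing $|G|$ and each cyclic subgroup $C\le G$, choose a Sylow $p$-subgroup $P$ of $N_G(C)$, and put $H_{C,p}=CP$. Every $p$-quasi-elementary subgroup of $G$ is conjugate to a subgroup of some $H_{C,p}$.

Apply Lemma 7.1 to every primitive central idempotent of every $\mathbb QH_{C,p}$, and induce the results to $G$. Together with the regular module $M_1$, this gives polynomially many modules $M_i$, each of polynomial size.

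Fix a simple $\mathbb QG$-module $V$ with central idempotent $e$, and write $eM_i\cong V^{a_i}$. We claim that $\gcd_i a_i=1$.

The multiplicity $a_1$ divides $|G|$, so consider a prime $p$ dividing $|G|$. Solomon's induction theorem [Is, Theorem 8.10] gives
$$a\cdot1_G=\sum_H n_H\operatorname{Ind}_H^G1_H,$$
where the coefficients are integers, $p\nmid a$, and each $H$ is $p$-quasi-elementary. Multiply by the character of $V$ and use transitivity of induction. This expresses $aV$ as an integer combination of modules induced from simple $\mathbb QH_{C,p}$-modules. One of these contains $V$ with multiplicity prime to $p$. So some $a_i$ is prime to $p$, which proves the claim.

The greatest common divisor of the dimensions of the $eM_i$ is therefore $\dim V$, and we know all the $a_i$. Find integers $s_i$ with $\sum s_ia_i=1$ and $0\le s_i<a_1$ for $i>1$. All $|s_i|$ are polynomially bounded. Put
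$$M_+=\bigoplus_{s_i>0}(eM_i)^{s_i},\qquad M_-=\bigoplus_{s_i<0}(eM_i)^{-s_i}.$$
Then $M_+\cong M_-\oplus V$. Compute a basis of $\operatorname{Hom}_G(M_-,M_+)$. A random combination with coefficients in $\{0,\dots,2\dim M_-\}$ is injective with probability at least $1/2$, by the Schwartz–Zippel lemma. Its cokernel is $V$.

Now let $k\subseteq U=\mathbb Q(\zeta_N)$. The group $G_1=\langle\zeta_N\rangle\rtimes\operatorname{Gal}(U/k)$ acts on $U$, and $\mathbb QG_1$ has image $\operatorname{End}_kU$. Thus $kG\otimes_k\operatorname{End}_kU$ is a direct factor of $\mathbb Q[G\times G_1]$. Its simple modules are the $W\otimes_kU$, with $W$ a simple $kG$-module. Construct all simple $\mathbb Q[G\times G_1]$-modules $X$. The nonzero spaces $\operatorname{Hom}_{G_1}(U,X)$ are exactly the simple $kG$-modules. ∎

**Proof of Corollary 2.** For each simple $\mathbb QG$-module $V$, compute the division algebra $D=\operatorname{End}_GV$ by linear algebra. A $D$-basis of $V$ identifies the corresponding factor of $\mathbb QG$ with a matrix algebra over $D^{\mathrm{op}}$. This proves (2).

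Let $\chi$ be a complex constituent of $V$. The centre of $D$ is isomorphic to $\mathbb Q(\chi)$, and the degree of $D$ is the Schur index of $\chi$. Outside the zero set of a nonzero polynomial of polynomially bounded degree, an element of $D$ generates a maximal subfield $E$ over ℚ. So a random element does so with high probability. As an $EG$-module, $V$ is absolutely irreducible, because $E$ is its own centralizer in $D$. The embeddings $E\to\mathbb C$ give all the Galois conjugates of $\chi$. This proves (1).

For (3) and (4), use characters to decide whether the given representation is equivalent to a direct sum of simple $kG$-modules, with scalars extended to $E$ in (4). The characters also give the multiplicities. If such a sum exists, form it and compute the space of intertwiners. A random intertwiner is invertible with high probability, and it gives the decomposition or the matrix $A$. ∎

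## References

- **[BFHP]** J.-F. Biasse, C. Fieker, T. Hofmann, A. Page, *Norm relations and computational problems in number fields*, arXiv:2002.12332.
- **[BLP]** J. Buhler, H. W. Lenstra, C. Pomerance, *Factoring integers with the number field sieve*, in Lecture Notes in Math. 1554, Springer, 1993.
- **[BPW]** K. de Boer, A. Pellet-Mary, B. Wesolowski, *Rigorous methods for computational number theory*, arXiv:2512.01588.
- **[BR]** L. Babai, L. Rónyai, *Computing irreducible representations of finite groups*, Math. Comp. 55 (1990), 705–722.
- **[CP]** R. K. Choudhary, S. K. Prajapati, *On rational representations and rational group algebra of GL₂(q)*, arXiv:2606.02415.
- **[Eb]** W. Eberly, *Decompositions of algebras over ℝ and ℂ*, Comput. Complexity 1 (1991).
- **[Fi]** C. Fieker, *Minimizing representations over number fields II: Computations in the Brauer group*, J. Algebra 322 (2009).
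- **[Ge]** G. Ge, *Algorithms related to multiplicative representations of algebraic numbers*, PhD thesis, Berkeley, 1993.
- **[GH]** S. P. Glasby, R. B. Howlett, *Writing representations over minimal fields*, Comm. Algebra 25 (1997); arXiv:1405.7236.
- **[Hu]** M. N. Huxley, *The large sieve inequality for algebraic number fields*, Mathematika 15 (1968).
- **[IK]** H. Iwaniec, E. Kowalski, *Analytic Number Theory*, AMS, 2004.
- **[IRS]** G. Ivanyos, L. Rónyai, J. Schicho, *Splitting full matrix algebras over algebraic number fields*, J. Algebra 354 (2012).
- **[Is]** I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.
- **[JOR]** E. Jespers, G. Olteanu, Á. del Río, *Rational group algebras of finite groups: from idempotents to units of integral group rings*, Algebr. Represent. Theory 15 (2012).
- **[KM]** P. Kutas, M. Montessinos, *Efficient computations in central simple algebras using Amitsur cohomology*, arXiv:2307.00261.
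- **[Le]** H. W. Lenstra, *Algorithms in algebraic number theory*, Bull. Amer. Math. Soc. 26 (1992).
- **[LO]** J. C. Lagarias, A. M. Odlyzko, *Effective versions of the Chebotarev density theorem*, in *Algebraic Number Fields*, Academic Press, 1977.
- **[LS]** H. W. Lenstra, A. Silverberg, *Testing isomorphism of lattices over CM-orders*, arXiv:1706.07373.
- **[PS]** W. Plesken, B. Souvignier, *Constructing rational representations of finite groups*, Experiment. Math. 5 (1996), 39–47.
- **[Sc]** W. Scharlau, *Quadratic and Hermitian Forms*, Springer, 1985.
- **[Si]** D. Simon, *Solving norm equations in relative number fields using S-units*, Math. Comp. 71 (2002).
- **[St]** H. M. Stark, *Some effective cases of the Brauer–Siegel theorem*, Invent. Math. 23 (1974).
- **[Wa]** L. C. Washington, *Introduction to Cyclotomic Fields*, 2nd ed., Springer, 1997.
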